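\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\L{\mathcal{L}}
\def\A{\mathfrak{A}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bk}{\bm{k}}
\newcommand{\be}{\bm{e}}

\title{Short proofs for negative L--space surgeries on 2-component L--space links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of B.~Liu's theorems on 2-component L--space links that have an L--space surgery with a negative coefficient. If the other coefficient is large, the negatively framed component is an unknot. If both components are unknots, the link is $T(2,2l)$. If both coefficients are very negative, the link is the unlink or the Hopf link. The proofs use the link surgery complex without truncating it, together with a closed formula for the $H$-function that comes from an idea of Gorsky and N\'emethi.
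\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere is an \emph{L--space} if its Heegaard Floer homology $HF^-$ is free of rank one in each Spin$^c$ structure. An \emph{L--space link} is a link in $S^3$ whose surgeries are L--spaces once all the coefficients are large. Among L--space knots, only the unknot has a negative L--space surgery \cite{OS11}. Among links there are many more examples, such as the torus links $T(2,2l)$ and $T(4,6)$ \cite{GN,YL}.

Gorsky and N\'emethi \cite{GN} found an obstruction to such surgeries in terms of the $H$-function, a link invariant recalled in Section~\ref{sec:H}. B.~Liu \cite{Liu} went on to characterize the Hopf link and the links $T(2,2l)$ by their L--space surgeries. More recently, Santoro and Zhou \cite{SZ} carried obstructions of this kind over to rational surgeries and applied Liu's characterization of $T(2,2l)$.

In this paper we reprove Theorems 1.1, 1.2, 1.5 and 1.4 of \cite{Liu}, in that order. Let $\L=L_1\cup L_2$ be an L--space link, oriented so that its linking number $l$ is nonnegative. Let $g_i$ be the genus of $L_i$, and let
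$$\Lambda=\begin{pmatrix} d_1&l\\ l&d_2\end{pmatrix}$$
be the matrix of the integral surgery $S^3_{d_1,d_2}(\L)$. Following \cite{Liu}, we call $\L$ \emph{type (A)} if there is a lattice point $\bv$ at which $H(\bv)$ exceeds both $H(v_1+1,v_2)$ and $H(v_1,v_2+1)$, while $H(v_1,\infty)=0$ or $H(\infty,v_2)=0$.

\begin{theorem}\label{thm:A}
If $\L$ is a type (A) L--space link and $S^3_{d_1,d_2}(\L)$ is an L--space, then $\Lambda$ is positive definite.
\end{theorem}

The next three theorems describe what happens when $\Lambda$ is not positive definite. They make no assumption on the type of the link.

\begin{theorem}\label{thm:unknot}
Suppose that the L--space link $\L$ has an L--space surgery with $\Lambda$ not positive definite, for instance with $d_2<0$. If $d_1\geq 2g_1+l$, then $L_2$ is an unknot.
\end{theorem}

\begin{theorem}\label{thm:torus}
Suppose that the L--space link $\L$ has an L--space surgery with $\Lambda$ not positive definite, for instance with $d_1d_2<0$. If $L_1$ and $L_2$ are unknots, then $\L=T(2,2l)$.
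\end{theorem}

\begin{theorem}\label{thm:hopf}
If the L--space link $\L$ has an L--space surgery with $d_1<-l$ and $d_2<-l$, then $\L$ is the unlink or the Hopf link.
\end{theorem}

These contain the corresponding theorems of \cite{Liu}, whose hypotheses are $d_1\gg0\gg d_2$, then $d_1d_2<0$, and then $d_1,d_2\ll0$. Remark~\ref{rem:bounds} compares the numerical bounds. Theorem~\ref{thm:A} also follows from the obstruction in \cite{GN}, and the case $d_1\gg0\gg d_2$ of Theorem~\ref{thm:unknot} is \cite[Theorem 6.1.1]{GN}. We do not revisit the results of \cite{Liu} on positive surgeries.

The proofs in \cite{Liu} truncate the Manolescu--Ozsv\'ath surgery complex, which takes six cases, and locate the generator of its homology with a CW model from \cite{GLM}. The $H$-function is then found region by region. Those proofs also call on surgery induction, on the classification for $l=0$ in \cite{GLM}, and on the computation of Thurston polytopes in \cite{Liu1}. We need none of these steps. Instead, we observe that one L--space surgery with $\Lambda$ not positive definite determines the whole $H$-function from $l$ and the two components, by formula \eqref{eq:max} below. Theorems~\ref{thm:A}--\ref{thm:torus} follow quickly from this formula and the lemma behind it. Theorem~\ref{thm:hopf} reduces to Theorem~\ref{thm:torus} by inspecting a few generators of the complex.

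Two ideas are borrowed. Formula \eqref{eq:max} is the contrapositive of the theorem of Gorsky and N\'emethi on ``very good points'' \cite{GN}. We prove it in full, following their idea of combining the absence of torsion with a quadratic function, with a recursion in place of the grading computation. The use of the Thurston norm to recognize $T(2,2l)$ comes from \cite{Liu}, where it is credited to J.~Rasmussen; Binns and Martin \cite{BM} use a similar annulus argument. Apart from basic properties of link Floer homology and the $H$-function, we quote only the link surgery formula and the detection of the Thurston norm. The original proofs depend on both.

\medskip
{\bf Organization of the paper.} Section~\ref{sec:H} collects standard facts. In Section~\ref{sec:complex} we state the surgery formula and derive \eqref{eq:max}. The four theorems are proved in Section~\ref{sec:proofs}.

\medskip
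{\bf Notation and conventions.} We put $\F=\Z/2\Z$ and $R=\F[[U]]$, and $HF^-$ has coefficients in $R$. Bold letters are vectors in the plane, and $\be_1,\be_2$ is the standard basis. The columns of $\Lambda$ are $\Lambda_1=(d_1,l)$ and $\Lambda_2=(l,d_2)$. An L--space surgery always has $\det\Lambda\neq0$. The link $T(2,2l)$ is an unknot together with its $l$-framed push-off, so $T(2,0)$ is the unlink and $T(2,2)$ is the Hopf link.

\section{The $H$-function and link Floer homology}\label{sec:H}

\subsection{The $H$-function}
A Heegaard diagram for $\L$ gives a complex $CF^-(S^3)$, free over $\F[[U_1,U_2]]$, with an Alexander filtration indexed by $(\Z+l/2)^2$ \cite{OS08a}. The variable $U_i$ lowers the filtration level by $\be_i$. Let $\A(\bv)$ be the subcomplex where the level is at most $\bv$ in both coordinates. The largest degree of a non-torsion class in its homology is $-2H(\bv)$, and this defines the \emph{$H$-function}. The same construction for the knot $L_i$ gives a function $h_i$ on $\Z$. These functions are nonnegative and nonincreasing in each variable.

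For an L--space link they have the following standard properties \cite{BG,GN15,YL}.
\begin{itemize}
\item[(H1)] The homology of $\A(\bv)$ is $R$, with $U_1$ and $U_2$ acting as $U$. The inclusion $\A(\bv-\be_i)\subset\A(\bv)$ induces multiplication by $U^{H(\bv-\be_i)-H(\bv)}$.
\item[(H2)] $H(v_1,\infty)=h_1(v_1-l/2)$ and $H(\infty,v_2)=h_2(v_2-l/2)$.
\item[(H3)] $H(-\bv)=H(\bv)+v_1+v_2$ and $h_i(-n)=h_i(n)+n$.
\item[(H4)] $h_i(n)=0$ if and only if $n\geq g_i$.
\end{itemize}
For (H4), recall that $L_i$ is an L--space knot \cite{YL}. Hence its symmetrized Alexander polynomial $\sum a_kt^k$ has degree $g_i$, and $h_i(n)=\sum_{k>n}(k-n)a_k$ \cite{BG,OS05}. This vanishes for $n\geq g_i$ and does not vanish for $n=g_i-1$.

To avoid half-integers, we write
$$h(\bs)=H(s_1+l/2,\ s_2+l/2)\qquad\text{for }\bs\in\Z^2.$$

\subsection{Link Floer homology}
Let $G(\bv)=\A(\bv)/(\A(\bv-\be_1)+\A(\bv-\be_2))$. The associated graded complex $\bigoplus_{\bv}G(\bv)$ is free over $\F[U_1,U_2]$, and setting $U_1=U_2=0$ in it gives $\bigoplus_{\bv}\widehat{CFL}(\bv)$. So there are exact sequences of complexes
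\begin{gather}
0\to\frac{\A(\bv-\be_2)}{\A(\bv-\be_1-\be_2)}\to\frac{\A(\bv)}{\A(\bv-\be_1)}\to G(\bv)\to0,\label{eq:graded}\\
0\to G(\bv+\be_1+\be_2)\to G(\bv+\be_1)\oplus G(\bv+\be_2)\to G(\bv)\to\widehat{CFL}(\bv)\to0,\label{eq:koszul}
\end{gather}
the second being the Koszul resolution for $U_1,U_2$. The homology of $\widehat{CFL}(\bv)$ is the link Floer homology $\widehat{HFL}(\bv)$. As vector spaces, $\widehat{HFL}(\bv)\cong\widehat{HFL}(-\bv)$ \cite[Section 8]{OS08a}.

\begin{theorem}[{\cite[Theorem 1.1]{OS08b}}]\label{thm:norm}
Assume that neither component of $\L$ bounds a disk disjoint from the other. Let $X$ be the exterior of $\L$, and let $\alpha\in H_2(X,\partial X)$ have intersection numbers $a_1,a_2$ with the two meridians. Then the Thurston norm of $\alpha$ equals
$$2\max\{|a_1v_1+a_2v_2| : \widehat{HFL}(\bv)\neq0\}-|a_1|-|a_2|.$$
\end{theorem}

\section{The surgery complex}\label{sec:complex}

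\subsection{The surgery formula}
Consider the $R$-modules
$$C_2=\prod_{\bs\in\Z^2}Rz_{\bs},\qquad C_1=\prod_{\bs\in\Z^2}(Rx_{\bs}\oplus Ry_{\bs}),\qquad C_0=\prod_{\bs\in\Z^2}Rw_{\bs}.$$
They form a complex $C_2\to C_1\to C_0$ with differential
\begin{align}
Dz_{\bs}&=U^{h(\bs)-h_1(s_1)}\,x_{\bs}+U^{h(\bs)-h_1(s_1+l)+s_2}\,x_{\bs+\Lambda_2}\label{eq:Dz}\\
&\quad+U^{h(\bs)-h_2(s_2)}\,y_{\bs}+U^{h(\bs)-h_2(s_2+l)+s_1}\,y_{\bs+\Lambda_1},\notag\\
Dx_{\bs}&=U^{h_1(s_1)}\,w_{\bs}+U^{h_1(-s_1)}\,w_{\bs+\Lambda_1},\label{eq:Dx}\\
Dy_{\bs}&=U^{h_2(s_2)}\,w_{\bs}+U^{h_2(-s_2)}\,w_{\bs+\Lambda_2}.\label{eq:Dy}
\end{align}
The complex has one summand $C(\mathfrak u)$ for each coset $\mathfrak u\in\Z^2/\Lambda\Z^2$. The next theorem is the link surgery formula of Manolescu and Ozsv\'ath, in the form given by Y.~Liu for 2-component L--space links. See also \cite[Section 3]{GN}.

\begin{theorem}[\cite{YL,MO}]\label{thm:MO}
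Let $\L$ be a 2-component L--space link and let $\det\Lambda\neq0$. The cosets $\mathfrak u$ correspond to the Spin$^c$ structures on $S^3_{d_1,d_2}(\L)$, and the homology of $C(\mathfrak u)$ is isomorphic to $HF^-(S^3_{d_1,d_2}(\L),\mathfrak u)$ as an $R$-module.
\end{theorem}

Put $\bv=\bs+(l/2,l/2)$. By (H2) and (H3), the four exponents in \eqref{eq:Dz} take the more familiar form
\begin{gather*}
H(\bv)-H(v_1,\infty),\qquad H(-\bv)-H(-v_1,\infty),\\
H(\bv)-H(\infty,v_2),\qquad H(-\bv)-H(\infty,-v_2).
\end{gather*}
In particular they are nonnegative. Replacing $\bv$ by $-\bv$, that is, $\bs$ by $\bar{\bs}=-\bs-(l,l)$, exchanges them in pairs. So the conjugation
$$Jz_{\bs}=z_{\bar{\bs}},\qquad Jx_{\bs}=x_{\bar{\bs}+\Lambda_2},\qquad Jy_{\bs}=y_{\bar{\bs}+\Lambda_1}$$
satisfies $DJ=JD$ on $C_2$.

\subsection{A formula for the $H$-function}
The case $c=z_{\bs}$ of the following lemma is the theorem of Gorsky and N\'emethi mentioned in the introduction.

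\begin{lemma}\label{lem:key}
Suppose that $S^3_{d_1,d_2}(\L)$ is an L--space and $\Lambda$ is not positive definite. If $c\in C_2$ and $Dc$ is divisible by $U$, then $c$ is divisible by $U$.
\end{lemma}

\begin{proof}
We first show that $D$ is injective on $C_2$. Let $\sum r_{\bs}z_{\bs}$ be a cycle, and put $f(\bs)=U^{h(\bs)}r_{\bs}\in R$. By \eqref{eq:Dz}, the vanishing of the coefficients of $y_{\bs+\Lambda_1}$ and $x_{\bs+\Lambda_2}$ in its boundary says that
$$f(\bs+\Lambda_1)=U^{s_1}f(\bs),\qquad f(\bs+\Lambda_2)=U^{s_2}f(\bs)$$
in $R[U^{-1}]$. Therefore $f(\bs+\Lambda\bk)=U^{q(\bk)}f(\bs)$ for all $\bk\in\Z^2$, where
$$q(\bk)=\tfrac12\,\bk^T\Lambda\bk+k_1(s_1-d_1/2)+k_2(s_2-d_2/2).$$
Since $\Lambda$ is nonsingular and not positive definite, $q$ is unbounded below on $\Z^2$. Thus $f(\bs)$ is divisible by every power of $U$, and $r_{\bs}=0$.

Now let $Dc=Ua$. The chain $a$ is a cycle, because $C_0$ is torsion-free, and its homology class is killed by $U$. By Theorem~\ref{thm:MO} the homology is torsion-free, so $a=Dc'$ for some $c'\in C_2$. Injectivity gives $c=Uc'$.
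\end{proof}

\begin{corollary}\label{cor:max}
Under the hypotheses of Lemma~\ref{lem:key}, every $\bs\in\Z^2$ satisfies
\begin{equation}\label{eq:max}
h(\bs)=\max\{h_1(s_1),\ h_1(s_1+l)-s_2,\ h_2(s_2),\ h_2(s_2+l)-s_1\}.
\end{equation}
In particular, $h(\bs)=h_2(s_2)$ whenever $s_1\geq g_1$.
\end{corollary}

\begin{proof}
The four exponents in \eqref{eq:Dz} are nonnegative, and one of them is zero by Lemma~\ref{lem:key}. This is \eqref{eq:max}. If $s_1\geq g_1$, the first two entries are $0$ and $-s_2$, and both are at most $h_2(s_2)=h_2(-s_2)-s_2$. The last entry is also at most $h_2(s_2)$, since $l,s_1\geq0$.
\end{proof}

\section{L--space surgeries that are not positive definite}\label{sec:proofs}

\subsection{Type (A) links}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
After renumbering the components if necessary, the definition of type (A) together with (H2) and (H4) gives a point $\bs$ with $s_1\geq g_1$ and $h(\bs)>h(\bs+\be_1)$. If $\Lambda$ were not positive definite, both values would equal $h_2(s_2)$ by Corollary~\ref{cor:max}.
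\end{proof}

\subsection{Surgeries with one large coefficient}

\begin{proof}[Proof of Theorem~\ref{thm:unknot}]
We have $d_1>0$, since otherwise $d_1=l=0$ and $\det\Lambda=0$. Suppose that $g_2\geq1$, and let
$$P=\{\bs\in\Z^2: s_1\geq g_1,\ s_2\geq0,\ h_2(s_2)>0\}.$$
For $\bs\in P$, Corollary~\ref{cor:max} shows that the exponents in \eqref{eq:Dz} are
$$h_2(s_2),\qquad h_2(s_2)+s_2,\qquad 0,\qquad h_2(s_2)-h_2(s_2+l)+s_1.$$
So $Dz_{\bs}\equiv y_{\bs}\pmod U$, unless $s_1=0$ and $h_2(s_2+l)=h_2(s_2)$. In that exceptional case $Dz_{\bs}\equiv y_{\bs}+y_{\bs+\Lambda_1}$, and $\bs+\Lambda_1$ is a point of $P$ which is not exceptional, as $d_1>0$. In either case $Dc_{\bs}\equiv y_{\bs}$ for a chain $c_{\bs}$ equal to $z_{\bs}$ or $z_{\bs}+z_{\bs+\Lambda_1}$.

The points $\bs=(g_1,0)$ and $\bt=(d_1-l-g_1,0)$ lie in $P$, and $\bar{\bt}=\bs-\Lambda_1$. Hence $Jy_{\bt}=y_{\bs}$, and
$$D(c_{\bs}+Jc_{\bt})\equiv y_{\bs}+y_{\bs}=0\pmod U.$$
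But $Jc_{\bt}$ involves only $z_{\bs-\Lambda_1}$ and possibly $z_{\bs-2\Lambda_1}$, so $z_{\bs}$ has coefficient $1$ in $c_{\bs}+Jc_{\bt}$. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\begin{example}
The link $T(4,6)$ has $g_1=g_2=1$ and $l=6$, and it has L--space surgeries with $d_1=7$ and $d_2<0$ \cite[Figure 1]{GN}. So the bound $2g_1+l$ cannot be lowered in general.
\end{example}

\subsection{The torus link $T(2,2l)$}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
If one component bounds a disk disjoint from the other, then $\L$ is the unlink $T(2,0)$. Assume that this is not the case.

By (H3) and (H4) we have $h_i(n)=\max\{0,-n\}$, so \eqref{eq:max} becomes
$$H(\bv)=\max\{0,\ l/2-v_1,\ l/2-v_2,\ -v_1-v_2\}.$$
On the region $v_1\geq\max\{v_2,0\}$ this equals $\max\{0,l/2-v_2\}$, which does not depend on $v_1$. So if $u_1-1\geq\max\{u_2,0\}$, the first two terms of \eqref{eq:graded} at $\bu$ are acyclic by (H1), and hence $G(\bu)$ is acyclic.

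We claim that $\widehat{HFL}(\bv)=0$ whenever $|v_1-v_2|\geq2$. Replacing $\bv$ by $-\bv$ and renumbering the components, we may assume that $v_1+v_2\geq0$ and $v_1-v_2\geq2$. Then $v_1-1\geq\max\{v_2+1,0\}$. So all four complexes $G$ in \eqref{eq:koszul} are acyclic, which proves the claim.

Since $v_1-v_2$ is always an integer, Theorem~\ref{thm:norm} now shows that the class with $(a_1,a_2)=(1,-1)$ has Thurston norm zero. Represent it by an embedded oriented surface whose components all have $\chi\geq0$. Cap off the boundary circles that are inessential in $\partial X$ by disks, and join adjacent boundary circles of opposite orientation by annuli. These moves preserve the class and the condition on $\chi$. As $a_i=\pm1$, they leave a single longitude on each torus of $\partial X$.

Neither longitude bounds a disk, by our assumption, so the two cobound an annulus. It extends to an annulus in $S^3$ with oriented boundary $L_1\cup-L_2$. Thus $L_2$ is a push-off of the unknot $L_1$ with the parallel orientation. The framing of the push-off is the linking number $l$, so $\L=T(2,2l)$.
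\end{proof}

\subsection{The Hopf link}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
By Theorem~\ref{thm:torus}, it is enough to show that $l\leq1$ and $g_1=g_2=0$.

For a finite nonempty set $S\subset\Z^2$, let $\phi_S\colon C_0\to R/UR=\F$ be the sum of the coefficients of the $w_{\bt}$ with $\bt\in S$. Call $S$ \emph{closed} if $\phi_S\circ D=0$. By Theorem~\ref{thm:MO}, the homology of $C(\mathfrak u)$ at $C_0$ is a direct summand of $R$, so it cannot map onto $(R/UR)^2$. Hence \emph{no coset contains two disjoint closed sets}.

By \eqref{eq:Dx} and (H4), modulo $U$ the chain $Dx_{\bs}$ contains $w_{\bs}$ only if $s_1\geq g_1$, and contains $w_{\bs+\Lambda_1}$ only if $s_1\leq-g_1$. The same holds for $Dy_{\bs}$ with the index $2$. This gives two kinds of closed sets.
\begin{itemize}
\item[(i)] If $d_i-g_i<t_i<g_i$ for $i=1,2$, then $\{\bt\}$ is closed, since $w_{\bt}$ occurs in no boundary modulo $U$.
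\item[(ii)] If $t_1=0$ and $d_2-g_2<t_2\leq t_2+l<g_2$, then $\{\bt,\bt+\Lambda_1\}$ is closed. Indeed, as $d_1<0$, the only generator whose boundary modulo $U$ can contain $w_{\bt}$ or $w_{\bt+\Lambda_1}$ is $x_{\bt}$, and $Dx_{\bt}=U^{h_1(0)}(w_{\bt}+w_{\bt+\Lambda_1})$.
\end{itemize}

If $l\geq2$, then $(-1,-1)$ and $(d_1+l-1,d_2+l-1)$ both satisfy (i). They differ by $\Lambda_1+\Lambda_2\neq0$, which is impossible. So $l\leq1$.

Suppose that $g_2\geq1$. Then $S=\{(0,-l),(d_1,0)\}$ is closed by (ii). The translate $S+\Lambda_2$ is disjoint from $S$ and lies in the same coset. If $l=0$, it is closed by (ii). If $l=1$, its point $(d_1+1,d_2)$ satisfies (i). Both cases are impossible, so $g_2=0$. By symmetry $g_1=0$.
\end{proof}

\begin{remark}\label{rem:bounds}
In \cite[Section 4]{Liu}, the conditions $d_1\gg0$ and $d_i\ll0$ are quantified as $d_1>2b_1+l$ and $d_i<-2b_i-l$, for certain integers $b_i\geq g_i-1+l/2$ read from the $H$-function. For coefficients of the indicated signs, these inequalities imply the ones in Theorems~\ref{thm:unknot} and~\ref{thm:hopf}, with one exception. When $l=0$ and $b_1=g_1-1$, the first also admits the single value $d_1=2g_1-1$, about which we make no claim.
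\end{remark}

\end{document}
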